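\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{nosep,label=\rm(\roman*),leftmargin=*}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}
\numberwithin{equation}{section}

\begin{document}
\title[Stably free modules of unbounded depth]{Stably free modules of unbounded depth over integral group rings}
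\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C07, 19A13; Secondary 16D40, 20E08}
\keywords{stably free modules, cancellation, virtually free groups}

\begin{abstract}
Let $G$ be a group and $S$ a stably free $\Z G$-module. The depth of $S$ is the least $k$ for which $S\oplus\Z G^{k}$ is free. We prove that stably free modules of rank one over finitely generated virtually free groups can have arbitrarily large depth. Hence, for every $k\ge1$, there are stably free modules over an integral group ring which become isomorphic after $k$ stabilizations but not after $k-1$. This solves a problem of Nicholson. We also obtain a countable group over which cancellation fails to arbitrary depth in every rank.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a group with integral group ring $\Z G$. A $\Z G$-module $S$ is \emph{stably free of rank $r$} if
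\[
S\oplus\Z G^{k}\cong\Z G^{r+k}
\]
for some $k\ge0$. We call the least such $k$ the \emph{depth} of $S$. When $G$ is free, the depth is always zero by a theorem of Bass \cite{bass-free}. When $G$ is finite, it is at most one \cite[Chapter IV]{bass-book}, and Swan \cite{swan-62} found a module of depth one over the quaternion group of order $32$. Non-free stably free modules over a torsion-free group, the trefoil group, were constructed by Dunwoody \cite{dunwoody} and by Berridge and Dunwoody \cite{berridge-dunwoody}.

Nicholson \cite[Theorem A]{nicholson} constructed non-free stably free modules of every rank over free products of trefoil groups. These modules also have depth one. He then asked \cite[Problem 1]{nicholson} for which $k\ge1$ there exist a group $G$ and stably free $\Z G$-modules $S_{1},S_{2}$ with
\begin{equation}\label{eq:problem}
S_{1}\oplus\Z G^{k}\cong S_{2}\oplus\Z G^{k}
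\quad\text{and}\quad
S_{1}\oplus\Z G^{k-1}\not\cong S_{2}\oplus\Z G^{k-1}.
\end{equation}
The analogous questions for finite $2$-complexes and closed $4$-manifolds were recently answered in \cite{depth}. That construction starts from a stably free module over a ring $R=C(T,\C)$ of continuous functions and recovers it from $\pi_{2}$ of a $2$-complex by means of a homomorphism $\Z G\to R$. It does not require a stably free module over $\Z G$ itself. We know of no earlier example of \eqref{eq:problem} with $k\ge2$.

In this paper, we show that every $k$ occurs, and that virtually free groups suffice. The proof combines three ideas. The first is Bergman's description of projective modules over coproducts of rings \cite{bergman}, which Nicholson applied to free products following a suggestion of Evans; see \cite[\S1.2]{nicholson}. We apply it to graphs of finite groups. The second comes from Lehner's example \cite{lehner} of a group for which $\widetilde K_{0}(\Z G)\to\widetilde K_{0}(\Q G)$ is nonzero. As in that example, we amalgamate along the quaternion group of order $16$, whose faithful irreducible characters have Schur index two over $\Q$ and one over $\Q_{2}$. The third is borrowed from proof complexity. We impose a system of parity relations on a large graph, as Tseitin did \cite{tseitin}. Their sum shows that a certain module is stably free, but they cannot be added up without passing through an expression with many terms (cf.\ \cite{bensasson-wigderson}). Such an expression fits only in a module of large rank.

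We fix some notation. Modules are left modules. For a ring $R$, let $\cV(R)$ be the monoid of isomorphism classes of finitely generated projective $R$-modules under direct sum, and let $K_{0}(R)$ be its Grothendieck group. We write $\Z_{2}$ and $\Q_{2}$ for the $2$-adic integers and numbers, and put $\Lambda=\Z[1/2]$. Group rings are never completed, and unmarked tensor products are over $\Z$.

\begin{thm}\label{thm:main}
For every $k\ge0$, there exist a finitely generated virtually free group $G$ and a stably free $\Z G$-module $S$ of rank one such that $S\oplus\Z G^{k}$ is not free. They can be chosen so that
\begin{enumerate}
\item every finite subgroup of $G$ has order dividing $128$;
\item $\Z_{2}\otimes S$ is a free $\Z_{2}G$-module;
\item $(\Q\otimes S)\oplus\Q G^{k}$ is not a free $\Q G$-module.
\end{enumerate}
\end{thm}

\begin{re}
(i) Over a finite group, every finitely generated projective $\Z G$-module becomes free over $\Q G$ \cite{swan-60}. Thus our modules are not sums of projective modules induced from finite subgroups.

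(ii) Since $\Z_{2}$ embeds in $\C$ as a ring, Theorem \ref{thm:main}(ii) shows that $\C\otimes S$ is free. Hence $S$ becomes free under every homomorphism from $\Z G$ to a $\C$-algebra, and complex vector bundles cannot detect its depth.
\end{re}

\begin{cor}\label{cor:problem}
For every $k\ge1$, there exist a finitely generated virtually free group $G$ and stably free $\Z G$-modules $S_{1},S_{2}$, with $S_{2}$ free, which satisfy \eqref{eq:problem}.
\end{cor}

Taking free products, we can prescribe the rank as well and use one group for all ranks and depths.

\begin{thm}\label{thm:single}
There is a countable group $G$ with the following property. For all $r\ge1$ and $k\ge0$, there are stably free $\Z G$-modules $T_{1},T_{2},\ldots$ of rank $r$ such that
\begin{enumerate}
\item no $T_{j}$ has a direct summand isomorphic to $\Z G$;
\item the modules $T_{j}\oplus\Z G^{k}$ are pairwise non-isomorphic.
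\end{enumerate}
\end{thm}

Section \ref{sec:patching} gives a criterion for a projective $\Lambda G$-module to come from a stably free $\Z G$-module of rank one. Section \ref{sec:transfers} puts Bergman's theorem in the form that we need. We construct the groups and modules in Section \ref{sec:construction}. In Section \ref{sec:noncancellation}, we bound the depth from below and prove the three results above.

\section{Lattices and $2$-adic patching}\label{sec:patching}

In this section, $G$ is an arbitrary group, and $P,P',\ldots$ are finitely generated projective $\Lambda G$-modules. Put $\widehat P=\Z_{2}\otimes P$. This is a $\Q_{2}G$-module containing $P$. A \emph{lattice} in $\widehat P$ is a finitely generated projective $\Z_{2}G$-submodule $L$ such that every element of $\widehat P/L$ is killed by a power of $2$. If $P$ is free, then $\widehat P$ contains a lattice.

The next two statements are a form of the usual patching for a localization--completion square (cf.\ \cite{karoubi}). We give proofs because we need to control the rank of the resulting module.

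\begin{lem}\label{lem:patch}
Let $L$ be a lattice in $\widehat P$ and put $D=P\cap L$.
\begin{enumerate}
\item $P+L=\widehat P$.
\item $\Lambda\otimes D\cong P$ and $\Z_{2}\otimes D\cong L$.
\item $D$ is a finitely generated projective $\Z G$-module.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The group $\widehat P$ is generated by the elements $\lambda x$ with $\lambda\in\Z_{2}$ and $x\in P$. Choose $N$ with $2^{N}x\in L$, and write $\lambda=\lambda_{0}+2^{N}\lambda_{1}$ with $\lambda_{0}\in\Z$ and $\lambda_{1}\in\Z_{2}$. Then $\lambda x=\lambda_{0}x+\lambda_{1}2^{N}x\in P+L$.

(ii) By (i), the sequence
\[
0\longrightarrow D\longrightarrow P\longrightarrow\widehat P/L\longrightarrow0
\]
is exact. The last term is killed by tensoring with $\Lambda$ and is unchanged by tensoring with $\Z_{2}$. Both rings are flat over $\Z$, so (ii) follows.

(iii) The ring $\Omega=\Lambda\times\Z_{2}$ is faithfully flat over $\Z$, and $\Omega\otimes D$ is finitely generated and projective over $\Omega G$ by (ii). Finitely many elements of $D$ generate $\Omega\otimes D$, and by faithful flatness they generate $D$. Choose a surjection $F\to D$ with $F$ finitely generated and free. The same argument applies to its kernel, so $D$ is finitely presented. Hence $\operatorname{Hom}_{\Z G}(D,-)$ commutes with the flat base change $\Z\to\Omega$. The map
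\[
\operatorname{Hom}_{\Z G}(D,F)\longrightarrow\operatorname{Hom}_{\Z G}(D,D)
\]
therefore becomes surjective after tensoring with $\Omega$. So it is surjective, and $F\to D$ splits.
\end{proof}

\begin{prop}\label{prop:class}
One can attach to every $\Q_{2}G$-isomorphism $\varphi:\widehat P\to\widehat{P'}$ an element $c(\varphi)\in K_{0}(\Z G)$ so that the following hold.
\begin{enumerate}
\item If $L$ is a lattice in $\widehat P$, then $c(\varphi)=[P'\cap\varphi L]-[P\cap L]$.
\item $c(\varphi\oplus\psi)=c(\varphi)+c(\psi)$.
\item $c(\psi\varphi)=c(\psi)+c(\varphi)$ for every isomorphism $\psi:\widehat{P'}\to\widehat{P''}$.
\item If $\varphi$ is induced by an isomorphism $P\to P'$, then $c(\varphi)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
First suppose that $\widehat P$ contains a lattice. Let $L\subseteq L_{1}$ be lattices in $\widehat P$. By Lemma \ref{lem:patch}(i),
\[
(P\cap L_{1})/(P\cap L)\cong L_{1}/L\cong\varphi L_{1}/\varphi L\cong(P'\cap\varphi L_{1})/(P'\cap\varphi L).
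\]
Lemma \ref{lem:patch}(iii) and Schanuel's lemma give
\[
[P'\cap\varphi L]-[P\cap L]=[P'\cap\varphi L_{1}]-[P\cap L_{1}].
\]
Any two lattices $L_{1},L_{2}$ both contain the lattice $2^{N}L_{1}$ for large $N$. Thus the formula in (i) is independent of $L$, and we take it as the definition. Properties (ii)--(iv) follow at once when all the modules involved contain lattices.

For general $P$, choose $T$ so that $\widehat P\oplus\widehat T$ contains a lattice, for example so that $P\oplus T$ is free. Put $c(\varphi)=c(\varphi\oplus\id_{\widehat T})$. If $T'$ is another choice, then grouping the summands of
\[
\varphi\oplus\id_{\widehat T}\oplus\id_{\widehat P}\oplus\id_{\widehat{T'}}
\]
in two ways gives $c(\varphi\oplus\id_{\widehat T})=c(\varphi\oplus\id_{\widehat{T'}})$. So $c(\varphi)$ is well defined and extends the previous definition. Properties (ii)--(iv) now follow from the first case.
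\end{proof}

Let $\cU$ be the set of all $c(\varphi)$, where $\varphi$ is an automorphism of the module $\widehat{\Lambda G}=\Q_{2}G$. By Proposition \ref{prop:class}(iii), it is a subgroup of $K_{0}(\Z G)$.

Let $p,q\in\Lambda G$ be idempotents, and suppose that there is an isomorphism $\varphi:\Q_{2}Gp\to\Q_{2}Gq$. Put
\[
\delta(p,q)=c(\varphi)+\cU\in K_{0}(\Z G)/\cU.
\]
Two choices of $\varphi$ differ by an automorphism $\psi$ of $\Q_{2}Gp$. Extending $\psi$ by the identity on $\Q_{2}G(1-p)$ shows that $c(\psi)\in\cU$. Hence $\delta(p,q)$ is independent of $\varphi$.

\begin{cor}\label{cor:delta}
The invariant $\delta$ has the following properties.
\begin{enumerate}
\item $\delta(p,q)$ depends only on the isomorphism classes of $\Lambda Gp$ and $\Lambda Gq$, and it is zero if these classes are equal.
\item Suppose that $p_{1},p_{2}$ are orthogonal, that $q_{1},q_{2}$ are orthogonal, and that both $\delta(p_{j},q_{j})$ are defined. Then
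\[
\delta(p_{1}+p_{2},q_{1}+q_{2})=\delta(p_{1},q_{1})+\delta(p_{2},q_{2}).
\]
\item If $\delta(p,q)=0$, then there is a stably free $\Z G$-module $S$ of rank one with
\[
\Lambda\otimes S\cong\Lambda G(1-p)\oplus\Lambda Gq
\quad\text{and}\quad
\Z_{2}\otimes S\cong\Z_{2}G.
\]
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) follows from Proposition \ref{prop:class}(iii) and (iv), and part (ii) from Proposition \ref{prop:class}(ii).

For (iii), put $P=\Lambda G(1-p)\oplus\Lambda Gq$. The sum of $\varphi$ and the identity of $\Q_{2}G(1-p)$ is an isomorphism $\theta:\Q_{2}G\to\widehat P$ with $c(\theta)=c(\varphi)\in\cU$. After composing $\theta$ with a suitable automorphism of $\Q_{2}G$, we may assume that $c(\theta)=0$. Put $S=P\cap\theta(\Z_{2}G)$. Since $\Lambda G\cap\Z_{2}G=\Z G$, Proposition \ref{prop:class}(i) gives $[S]=[\Z G]$ in $K_{0}(\Z G)$. So $S$ is stably free of rank one. The two isomorphisms follow from Lemma \ref{lem:patch}(ii).
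\end{proof}

\section{Transfers in graphs of finite groups}\label{sec:transfers}

Let $\cG$ be a finite connected graph of finite groups with at least one edge, and denote its vertex groups by $A_{v}$. For an oriented edge $h$ starting at $v$, let $\bar h$ be the reverse edge, $C_{h}=C_{\bar h}$ the edge group, and $\alpha_{h}:C_{h}\to A_{v}$ the given embedding.

Fix a maximal tree. The fundamental group $G$ of $\cG$ is generated by the groups $A_{v}$ and elements $t_{h}$, subject to
\begin{equation}\label{eq:presentation}
t_{\bar h}=t_{h}^{-1},\qquad
\alpha_{h}(g)t_{h}=t_{h}\alpha_{\bar h}(g)\quad(g\in C_{h}),
\end{equation}
and to $t_{h}=1$ for $h$ in the tree. The groups $A_{v}$ embed in $G$, every finite subgroup of $G$ is conjugate into one of them, and $G$ is finitely generated and virtually free; see \cite[I.4--I.5 and II.2.6]{serre}.

\begin{defn}\label{defn:state}
A \emph{state} is an element $\xi=(\xi_{v})$ of the monoid $\cS=\bigoplus_{v}\cV(\Q A_{v})$. Put
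\[
\Ind\xi=\bigoplus_{v}\Q G\otimes_{\Q A_{v}}\xi_{v}.
\]
Let $h$ be an edge from $v$ to $w$, and let $W$ be an irreducible $\Q C_{h}$-module. A \emph{transfer} of $W$ along $h$ removes a direct summand $\Ind_{C_{h}}^{A_{v}}W$ from $\xi_{v}$ and adds $\Ind_{C_{h}}^{A_{w}}W$ to $\xi_{w}$. We write $\xi\sim\xi'$ if a finite sequence of transfers leads from $\xi$ to $\xi'$.
\end{defn}

The relation $\sim$ is a congruence on $\cS$. Note that a transfer is allowed only when the summand to be removed is present.

\begin{thm}[{Bergman \cite[Corollaries 2.6 and 2.8]{bergman}}]\label{thm:bergman}
Let $R_{0}$ be a semisimple Artinian ring, let $R_{0}\to R_{1}$ and $R_{0}\to R_{2}$ be injective unital ring homomorphisms, and let $R$ be their pushout in the category of rings. Then $\cV(R)$ is the pushout of $\cV(R_{1})$ and $\cV(R_{2})$ over $\cV(R_{0})$ in the category of commutative monoids.
\end{thm}

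The passage from coproducts to graphs by means of matrix rings is a familiar one (cf.\ \cite{dicks}). We spell out the consequence that we use.

\begin{prop}\label{prop:transfer}
There is a monoid homomorphism $\mu:\cV(\Q G)\to\cS/{\sim}$ which sends $\Ind\xi$ to the class of $\xi$ for every state $\xi$. In particular, $\Ind\xi\cong\Ind\xi'$ implies $\xi\sim\xi'$.
\end{prop}

\begin{proof}
Put
\[
R_{0}=\prod_{h}\Q C_{h},\qquad
R_{1}=\prod_{v}M_{\deg v}(\Q A_{v}),\qquad
R_{2}=\prod_{\{h,\bar h\}}M_{2}(\Q C_{h}),
\]
where the first product runs over oriented edges. Index the matrix units $u_{hl}$ of the $v$-th factor of $R_{1}$ by the oriented edges starting at $v$. Index the matrix units $u'_{hl}$ of a factor of $R_{2}$ by the two orientations of its edge. Embed $R_{0}$ in $R_{1}$ and $R_{2}$ by sending $g\in C_{h}$, in the $h$-th factor, to $\alpha_{h}(g)u_{hh}$ and $gu'_{hh}$, respectively. Let $R$ be the pushout.

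Morita equivalence identifies $\cV(R_{1})$ with $\cS$, and $\cV(R_{2})$ with the sum of the monoids $\cV(\Q C_{h})$ over unoriented edges. Let $h$ start at $v$. A module $W$ over the $h$-th factor of $R_{0}$ then maps to $\Ind_{C_{h}}^{A_{v}}W$ in $\cV(R_{1})$ and to $W$ in $\cV(R_{2})$. The inductions of $W$ to the two ends of $h$ agree in $\cS/{\sim}$. By Theorem \ref{thm:bergman}, the quotient map $\cS\to\cS/{\sim}$ therefore factors through a homomorphism
\[
\nu:\cV(R)\longrightarrow\cS/{\sim}.
\]

For each $v$, choose an edge $h_{v}$ starting at $v$, put $\varepsilon_{v}=u_{h_{v}h_{v}}$, and identify $\Q A_{v}$ with $\varepsilon_{v}R_{1}\varepsilon_{v}$. For an edge $h$ from $v$ to $w$, put
\[
s_{h}=u_{h_{v}h}\,u'_{h\bar h}\,u_{\bar hh_{w}}\in\varepsilon_{v}R\varepsilon_{w}.
\]
The two embeddings of $R_{0}$ agree in $R$, so
\begin{equation}\label{eq:groupoid}
s_{h}s_{\bar h}=\varepsilon_{v}
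\quad\text{and}\quad
\alpha_{h}(g)s_{h}=s_{h}\alpha_{\bar h}(g)\quad(g\in C_{h}).
\end{equation}
Fix a vertex $v_{0}$ and put $\varepsilon=\varepsilon_{v_{0}}$. Let $\gamma_{v}$ be the product of the elements $s_{h}$ along the tree path from $v_{0}$ to $v$, and let $\bar\gamma_{v}$ be the product along the reverse path. For $v=v_{0}$, both are $\varepsilon$. Then $\gamma_{v}\bar\gamma_{v}=\varepsilon$ and $\bar\gamma_{v}\gamma_{v}=\varepsilon_{v}$. Comparing \eqref{eq:presentation} with \eqref{eq:groupoid}, we obtain a unital homomorphism $\iota:\Q G\to\varepsilon R\varepsilon$ with
\[
\iota(g)=\gamma_{v}g\bar\gamma_{v}\quad(g\in A_{v}),
\qquad
\iota(t_{h})=\gamma_{v}s_{h}\bar\gamma_{w}.
\]

Define $\mu(P)=\nu(R\varepsilon\otimes_{\Q G}P)$. For an idempotent $p\in\Q A_{v}$, we have
\[
R\varepsilon\otimes_{\Q G}\Q Gp\cong R\iota(p)\cong Rp.
\]
So $\mu(\Q Gp)$ is the class of the state which consists of $\Q A_{v}p$ at $v$. Such states generate $\cS$, and the assertion follows.
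\end{proof}

\section{Construction of stably free modules}\label{sec:construction}

Let
\[
H=\langle a,b\mid a^{8}=1,\ a^{4}=b^{2},\ bab^{-1}=a^{-1}\rangle
\]
be the quaternion group of order $16$, with central involution $z=a^{4}$. Let $B$ be the group of order $32$ obtained from $H$ by adjoining a central element $i$ with $i^{2}=z$. Then $(ib)^{2}=1$, so
\[
\eta=\frac{1-z}{2}\in\Lambda H
\quad\text{and}\quad
e=\eta\,\frac{1+ib}{2}\in\Lambda B
\]
are idempotents. Put $E=\Q Be$.

\begin{lem}\label{lem:quaternion}
The following hold.
\begin{enumerate}
\item $a^{2}ea^{-2}=\eta-e$.
\item $E$ is irreducible, $\dim_{\Q}E=8$, and $E$ occurs with multiplicity two in $\Q B$.
\item $E$ occurs with even multiplicity in $\Ind_{H}^{B}W$ for every irreducible $\Q H$-module $W$.
\item $e$ is conjugate, by a unit of $\Q_{2}B$, to an idempotent $e_{0}\in\Q_{2}H$.
\end{enumerate}
\end{lem}

\begin{proof}
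Part (i) follows from $a^{2}ba^{-2}=zb$ and $z\eta=-\eta$.

The algebra $\Q H\eta$ has dimension $8$. In it, $a+a^{-1}$ is central with square $2$, while $a^{2}$ and $b$ anticommute and have square $-1$. Hence $\Q H\eta$ is the quaternion algebra $(-1,-1)$ over $\Q(\sqrt2)$. This is a division algebra, since $\Q(\sqrt2)$ is a real field. Moreover,
\[
\Q B\eta\cong\Q H\eta\otimes_{\Q}\Q(\sqrt{-1})\cong M_{2}(\Q(\zeta_{8})).
\]
Since $e\neq0,\eta$, it is an idempotent of rank one in this matrix algebra. This proves (ii).

In (iii), if $z$ acts trivially on $W$, then $E$ does not occur. Otherwise $W\cong\Q H\eta$, and $\Ind_{H}^{B}W\cong\Q B\eta\cong E^{2}$.

Every quadratic extension of $\Q_{2}$ splits every quaternion algebra over $\Q_{2}$. Hence $\Q_{2}H\eta\cong M_{2}(\Q_{2}(\sqrt2))$, and this algebra contains an idempotent $e_{0}\neq0,\eta$. Since $x^{4}+1$ is irreducible over $\Q_{2}$, we also have $\Q_{2}B\eta\cong M_{2}(\Q_{2}(\zeta_{8}))$. Both $e$ and $e_{0}$ have rank one in this algebra, so they are conjugate in it. Adding $1-\eta$ to the conjugating element proves (iv).
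\end{proof}

Let $V$ be the Klein four group and put $V^{*}=\operatorname{Hom}(V,\{\pm1\})$. Evaluation at characters identifies the idempotents of $\Lambda V$ with the functions $V^{*}\to\{0,1\}$, and hence with the elements of the vector space $\F_{2}^{V^{*}}$. For an involution $\tau\in V$, put $p_{\tau}=(1-\tau)/2$, and let $f_{\tau}\in\F_{2}^{V^{*}}$ be the corresponding function. Thus $f_{\tau}(\chi)=1$ exactly when $\chi(\tau)=-1$. No $f_{\tau}$ is constant. Each nontrivial character takes the value $-1$ at exactly two involutions, so
\begin{equation}\label{eq:parity}
\sum_{\tau\neq1}f_{\tau}=0.
\end{equation}

We next define a graph $X_{n}$ for $n\ge3$. Start with the hexagonal grid on the torus. Its vertices are $x_{j,l}$ and $y_{j,l}$ for $j,l\in\Z/n$, and $x_{j,l}$ is joined to
\[
y_{j,l},\qquad y_{j+1,l},\qquad y_{j,l+1}.
\]
The vertices with a fixed $l$ span a cycle, which we call a \emph{row}. Those with a fixed $j$ span a cycle, which we call a \emph{column}. We obtain $X_{n}$ by subdividing the edge $x_{0,0}y_{0,0}$ with a new vertex $o$, which we add to the row and the column through that edge.

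The graph $X_{n}$ is connected. The vertex $o$ has degree two, and all other vertices have degree three. The $n$ rows are pairwise vertex-disjoint, and so are the $n$ columns. Every row shares an edge with every column.

At each vertex, label the outgoing oriented edges $h$ by distinct involutions $\tau_{h}\in V$. Let $\sigma$ be the involution that is not used at $o$. By \eqref{eq:parity},
\begin{equation}\label{eq:vertex}
\sum_{h\text{ starting at }v}f_{\tau_{h}}=
\begin{cases}
0,&\text{if $v\neq o$},\\
f_{\sigma},&\text{if $v=o$}.
\end{cases}
\end{equation}

\begin{defn}\label{defn:group}
Take $X_{n}$ and a second copy $X_{n}'$ with the same labels, and join each vertex $v$ of $X_{n}$ to its copy $v'$ by an edge. Make this graph into a graph of groups $\cG_{n}$ as follows.
\begin{enumerate}
\item Every vertex group is a copy of $A=B\times V$.
\item Every edge of $X_{n}$ or $X_{n}'$ has group $B\times\Z/2$. The embedding $\alpha_{h}$ is the identity on $B$ and sends the generator of $\Z/2$ to $\tau_{h}$.
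\item Every edge $vv'$ has group $H\times V$, embedded at both ends by inclusion.
\end{enumerate}
Let $G_{n}$ be the fundamental group of $\cG_{n}$.
\end{defn}

For $x\in\Q_{2}A$ and a vertex $w$ of $\cG_{n}$, we write $x_{w}\in\Q_{2}G_{n}$ for the copy of $x$ at $w$.

\begin{prop}\label{prop:module}
There is a stably free $\Z G_{n}$-module $S^{(n)}$ of rank one such that $\Z_{2}\otimes S^{(n)}$ is free and
\[
\Lambda\otimes S^{(n)}\cong\Lambda G_{n}(1-ep_{\sigma})_{o}\oplus\Lambda G_{n}(ep_{\sigma})_{o'}.
\]
\end{prop}

\begin{proof}
Let $v$ be a vertex of $X_{n}$, let $f\in\F_{2}^{V^{*}}$, and let $p\in\Lambda V$ be the idempotent corresponding to $f$. Since $p$ is central in $\Q_{2}A$, Lemma \ref{lem:quaternion}(iv) shows that $ep$ and $e_{0}p$ are conjugate in $\Q_{2}A$. Since $e_{0}p\in\Q_{2}[H\times V]$, the idempotents $(e_{0}p)_{v}$ and $(e_{0}p)_{v'}$ are conjugate by \eqref{eq:presentation}. Hence $(ep)_{v}$ and $(ep)_{v'}$ are conjugate in $\Q_{2}G_{n}$, and we may define
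\[
d_{v}(f)=\delta\bigl((ep)_{v},(ep)_{v'}\bigr)\in K_{0}(\Z G_{n})/\cU.
\]

By Lemma \ref{lem:quaternion}(i), $\eta p$ is the sum of the orthogonal idempotents $ep$ and $a^{2}(ep)a^{-2}$. Corollary \ref{cor:delta}(i) and (ii) give
\begin{equation}\label{eq:two-torsion}
2d_{v}(f)=\delta\bigl((\eta p)_{v},(\eta p)_{v'}\bigr)=0.
\end{equation}
The last equality holds because $\eta p\in\Lambda[H\times V]$, so its two copies are conjugate by an element of $G_{n}$. By Corollary \ref{cor:delta}(ii), $d_{v}$ is additive on functions with disjoint supports. Together with \eqref{eq:two-torsion}, this shows that $d_{v}$ is a group homomorphism on $\F_{2}^{V^{*}}$.

Let $h$ be an edge of $X_{n}$ from $v$ to $w$. By Definition \ref{defn:group}(ii) and \eqref{eq:presentation}, the idempotents $(ep_{\tau_{h}})_{v}$ and $(ep_{\tau_{\bar h}})_{w}$ are conjugate by an element of $G_{n}$. The same is true at $v'$ and $w'$. So $d_{v}(f_{\tau_{h}})=d_{w}(f_{\tau_{\bar h}})$ by Corollary \ref{cor:delta}(i), and \eqref{eq:two-torsion} gives
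\[
d_{v}(f_{\tau_{h}})+d_{w}(f_{\tau_{\bar h}})=0.
\]
Sum this equation over the unoriented edges of $X_{n}$ and collect the terms at each vertex. By \eqref{eq:vertex}, we obtain $d_{o}(f_{\sigma})=0$. The proposition now follows from Corollary \ref{cor:delta}(iii).
\end{proof}

\section{Non-cancellation results}\label{sec:noncancellation}

We keep the notation of Section \ref{sec:construction}, and consider states on $\cG_{n}$. Call a state $\xi$ \emph{free} if every $\xi_{w}$ is a free $\Q A$-module. Define the \emph{rank} of a state by
\[
\operatorname{rk}\xi=\frac{1}{128}\sum_{w}\dim_{\Q}\xi_{w}.
\]
All vertex groups have order $128$, so transfers preserve the rank. A free state of rank $s$ induces $\Q G_{n}^{s}$.

Let $\zeta$ be the state which consists of $\Q A(1-ep_{\sigma})$ at $o$ and $\Q Aep_{\sigma}$ at $o'$. It has rank one, and Proposition \ref{prop:module} gives
\begin{equation}\label{eq:rational}
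\Q\otimes S^{(n)}\cong\Ind\zeta.
\end{equation}

The irreducible $\Q A$-modules are the modules $W\otimes\chi$, where $W$ is an irreducible $\Q B$-module and $\chi\in V^{*}$. Let $\mathcal{F}$ be the quotient of $\F_{2}^{V^{*}}$ by the constant functions. The three functions $f_{\tau}$ have nonzero images in $\mathcal{F}$, and these images are distinct by \eqref{eq:parity}.

For a state $\xi$ and a vertex $v$ of $X_{n}$, let $m_{v}(\xi)\in\mathcal{F}$ be the class of the function
\[
\chi\longmapsto(\text{multiplicity of $E\otimes\chi$ in $\xi_{v}$})\bmod2.
\]
We do not record the multiplicities on $X_{n}'$. Put
\[
\supp\xi=\{v\in X_{n}\mid m_{v}(\xi)\neq0\}.
\]
If $v\in\supp\xi$, then $\xi_{v}$ contains some $E\otimes\chi$, which has dimension $8$. Hence
\begin{equation}\label{eq:support}
|\supp\xi|\le16\operatorname{rk}\xi.
\end{equation}
By Lemma \ref{lem:quaternion}(ii), free states have empty support. Since $\Q Aep_{\sigma}$ is the sum of the two modules $E\otimes\chi$ with $\chi(\sigma)=-1$, we also have
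\begin{equation}\label{eq:target}
m_{o}(\zeta)=f_{\sigma}
\quad\text{and}\quad
m_{v}(\zeta)=0\quad(v\neq o).
\end{equation}

\begin{lem}\label{lem:step}
A transfer either leaves every $m_{v}$ unchanged, or takes place along an edge $h$ of $X_{n}$ from $v$ to $w$, adds $f_{\tau_{h}}$ to $m_{v}$ and $f_{\tau_{\bar h}}$ to $m_{w}$, and changes no other value.
\end{lem}

\begin{proof}
A transfer along an edge of $X_{n}'$ changes no module on $X_{n}$.

An irreducible module over the group of an edge $vv'$ has the form $W\otimes\chi$, where $W$ is an irreducible $\Q H$-module. It induces $(\Ind_{H}^{B}W)\otimes\chi$ at $v$. By Lemma \ref{lem:quaternion}(iii), its transfer does not change $m_{v}$.

An irreducible module over the group of an edge $h$ of $X_{n}$ is an irreducible $\Q B$-module $W$ on which the generator of $\Z/2$ acts by a sign $\epsilon$. It induces
\[
\bigoplus_{\chi(\tau_{h})=\epsilon}W\otimes\chi
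\]
at the initial vertex $v$. If $W\not\cong E$, nothing changes. If $W\cong E$, then $m_{v}$ changes by $f_{\tau_{h}}$ or $1+f_{\tau_{h}}$, and these are equal in $\mathcal{F}$. The same argument applies at the other end.
\end{proof}

The use of rows and columns in the next proof follows the standard argument that a grid has large tree-width (cf.\ \cite{seymour-thomas}).

\begin{prop}\label{prop:width}
Let $s\ge1$ and $n\ge16s+2$. If $\phi$ and $\phi'$ are free states of ranks $s$ and $s-1$, then $\phi\not\sim\zeta+\phi'$.
\end{prop}

\begin{proof}
Suppose that
\[
\phi=\xi^{0},\ \xi^{1},\ \ldots,\ \xi^{N}=\zeta+\phi'
\]
is a sequence of states, each obtained from the previous one by a transfer. Let $U_{t}$ be the set of unoriented edges of $X_{n}$ along which an odd number of transfers of the second kind in Lemma \ref{lem:step} occur in the first $t$ steps. Then $U_{0}$ is empty, and $U_{t}$ and $U_{t+1}$ differ in at most one edge. Since $\phi$ has empty support,
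\begin{equation}\label{eq:cut}
m_{v}(\xi^{t})=\sum_{h}f_{\tau_{h}},
\end{equation}
where $h$ runs over the edges which start at $v$ and lie in $U_{t}$. A sum of one or two distinct functions $f_{\tau}$ is nonzero in $\mathcal{F}$. Hence, if $v\notin\supp\xi^{t}$, then $U_{t}$ contains all or none of the edges at $v$.

We first determine $U_{N}$. By \eqref{eq:target}, we have $m_{o}(\xi^{N})=f_{\sigma}$. As $\sigma$ does not label an edge starting at $o$, equation \eqref{eq:cut} shows that $U_{N}$ contains both edges at $o$. At every other vertex, $U_{N}$ contains all or none of the edges. Since $X_{n}$ is connected, $U_{N}$ is the set of all its edges.

Call a row or column \emph{full} at time $t$ if all its edges lie in $U_{t}$, and \emph{empty} if none do. Call it \emph{uniform} in either case. A row or column which avoids $\supp\xi^{t}$ is uniform. By \eqref{eq:support},
\[
|\supp\xi^{t}|\le16s\le n-2,
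\]
so at least two rows and at least two columns are uniform at each time. Every row shares an edge with every column. Therefore, at a given time, the uniform rows are either all full or all empty.

At time $0$, they are all empty. Suppose that this holds at time $t$. At most one edge changes in the next step, and it lies in at most one row. Since at least two rows are empty at time $t$, one of them is still empty at time $t+1$. So all uniform rows are empty at time $t+1$. By induction, this holds at time $N$. But every row is full at time $N$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take any $n\ge16k+18$, and put $G=G_{n}$ and $S=S^{(n)}$. The group $G$ is finitely generated and virtually free, and (i) holds because $|A|=128$. By Proposition \ref{prop:module}, $S$ is stably free of rank one and satisfies (ii).

Suppose that $(\Q\otimes S)\oplus\Q G^{k}$ is free. Applying $\Q\otimes_{\Q G}-$ shows that its rank is $k+1$. Choose free states $\phi$ and $\phi'$ of ranks $k+1$ and $k$. By \eqref{eq:rational}, we have $\Ind\phi\cong\Ind(\zeta+\phi')$. Proposition \ref{prop:transfer} gives $\phi\sim\zeta+\phi'$, contrary to Proposition \ref{prop:width} with $s=k+1$. This proves (iii). In particular, $S\oplus\Z G^{k}$ is not free.
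\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:problem}]
By Theorem \ref{thm:main}, there is a stably free module $S$ of rank one and depth $d>k$ over a finitely generated virtually free group $G$. Put
\[
S_{1}=S\oplus\Z G^{d-k}
\quad\text{and}\quad
S_{2}=\Z G^{d-k+1}.
\]
Then $S_{1}\oplus\Z G^{k}=S\oplus\Z G^{d}$ is free of rank $d+1$, whereas $S_{1}\oplus\Z G^{k-1}=S\oplus\Z G^{d-1}$ is not free. Thus \eqref{eq:problem} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}]
Let $G$ be the free product of a countable family of groups which contains infinitely many copies of $G_{n}$ for every $n\ge3$. Given $r$ and $k$, put $n=16(r+k)+2$. Choose pairwise disjoint sets $I_{1},I_{2},\ldots$, each consisting of $r$ of the free factors $G_{n}$. Let $T_{j}$ be the direct sum of the $r$ modules obtained by inducing $S^{(n)}$ from the factors in $I_{j}$. Then $T_{j}$ is stably free of rank $r$.

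For (ii), let $j\neq l$, and extend scalars along the retraction of $G$ onto one factor in $I_{j}$ which kills all the other factors. A module induced from $S^{(n)}$ on any other factor becomes $\Z G_{n}$, since $\Z\otimes_{\Z G_{n}}S^{(n)}\cong\Z$. So $T_{l}\oplus\Z G^{k}$ becomes free, while $T_{j}\oplus\Z G^{k}$ becomes $S^{(n)}\oplus\Z G_{n}^{r+k-1}$. The latter module is not free, by the proof of Theorem \ref{thm:main}.

For (i), suppose that $T_{j}$ has a summand $\Z G$. After extending scalars along the retraction onto the free product of the factors in $I_{j}$, we may assume that $G$ is this free product. It is the fundamental group of the graph of groups formed by joining $r$ copies of $\cG_{n}$ in a chain by $r-1$ edges with trivial group. A transfer along one of these new edges moves a regular module $\Q A$ from one end to the other.

Let $\xi$ be the state which equals $\zeta$ on each copy, so that $\Ind\xi\cong\Q\otimes T_{j}$. Applying the homomorphism $\mu$ of Proposition \ref{prop:transfer}, we see that a sequence of transfers leads from $\xi$ to a state which contains $\Q A$ at some vertex. Consider the first such state in the sequence. No new edge has been used before it is reached. Its restriction to each copy of $\cG_{n}$ is therefore equivalent to $\zeta$ within that copy, and has rank one. On the copy where it contains $\Q A$, this restriction must be a free state of rank one. This contradicts Proposition \ref{prop:width} with $s=1$.
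\end{proof}

\end{document}
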